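\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lame}{\vec{\Delta}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Constraint equations far from constant mean curvature]
{A priori bounds and existence for the\\
conformal Einstein constraint equations\\
far from constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniform bounds for the conformal Einstein-scalar field constraint equations on closed manifolds. In the focusing case such bounds were known for locally conformally flat metrics, and we remove this restriction. For generic metrics we also allow the coefficient of the critical term to change sign, with no smallness condition on the gradient of the mean curvature. The proof combines a compensation effect for the momentum constraint, unique continuation and, in dimension three, the positive mass theorem. New solutions follow by degree theory.
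\end{abstract}

\maketitle

The constraint equations describe which initial data can be evolved by the Einstein equations. The conformal method converts them into a determined elliptic system, where a scalar equation of critical Sobolev growth is coupled to a linear equation for a $1$-form. The coupling is carried by the gradient of the mean curvature, and the main analytic difficulty is to bound the solutions when this gradient is not small. Throughout the paper $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge 3$ with scalar curvature $S_g$, and we set $N=\frac{2n}{n-2}$ and $p=N-1$. We write $\Delta_g=-\dv_g\nabla$ and, for a $1$-form $W$,
$$(\LL_gW)_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\dv_gW)g_{ij},\qquad \Lame_gW=-\dv_g\LL_gW .$$
The solutions of $\LL_gW=0$ are the conformal Killing forms. The system reads
\begin{equation}\label{Syst}
\begin{cases}
\Delta_gu+hu=fu^{N-1}+\bigl(b+|\sigma+\LL_gW|^2\bigr)u^{-N-1}\\
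\Lame_gW=u^NX+Y .
\end{cases}
\end{equation}
Here $h$, $f$ and $b\ge0$ are smooth functions, $X$ and $Y$ are smooth $1$-forms, and $\sigma$ is a smooth symmetric $2$-tensor with zero trace and zero divergence. We call $D=(h,f,b,\sigma,X,Y)$ the data. Convergence of data means convergence in $C^2$ for $f$ and in $C^0$ for the other entries. We denote by $\mathcal S(D)$ the set of smooth solutions $(u,W)$ of \eqref{Syst} such that $u>0$ and $W$ is $L^2$-orthogonal to the conformal Killing forms. In general relativity $h\le\frac{n-2}{4(n-1)}S_g$, and $X$ is a constant multiple of the differential of the mean curvature.

The case $f>0$ is called focusing. In this case a priori bounds were proved by Druet and Premoselli \cite{DruPre} on the round $3$-sphere, and by Premoselli \cite{PreStab} on locally conformally flat manifolds. To our knowledge the problem has remained open for other conformal classes, and also for functions $f$ that change sign. We treat both questions. Let us say that $f$ is \emph{admissible} if

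\smallskip
(A1) $\max_Mf>0$, and $\nabla f\neq0$ wherever $f=0$;

(A2) there is a connected component $\Omega$ of $\{f>0\}$ such that every conformal Killing form on $\Omega$ is the restriction of a conformal Killing form on $M$.

\smallskip\noindent
A positive function is admissible for every metric. By Beig, Chru\'sciel and Schoen \cite{BCS}, a generic metric has no nonzero conformal Killing form on any open set, and for such a metric (A2) follows from (A1). We prove the following theorem.

\begin{thm}\label{MainThm}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, and let $D$ be data with $f$ admissible. Suppose that one of the following holds:

{\rm(i)} $n=3$ and $h\le\frac18S_g$, with $h\not\equiv\frac18S_g$ if $(M,g)$ is conformally diffeomorphic to the round sphere;

{\rm(ii)} $3\le n\le5$ and $b\not\equiv0$;

{\rm(iii)} $n\ge5$ and, at every point where $f>0$, $\nabla f=0$ and $X=0$,
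\begin{equation}\label{HighDim}
h<\frac{n-2}{4(n-1)}S_g-\frac{(n-2)(n-4)}{8(n-1)}\frac{\Delta_gf}{f} .
\end{equation}
Then, for $\theta\in(0,1)$, there are $C>0$ and a neighbourhood $\mathcal U$ of $D$ such that
$$\|u\|_{L^\infty}+\|W\|_{C^{1,\theta}}\le C$$
for all $D'\in\mathcal U$ and all $(u,W)\in\mathcal S(D')$.

Suppose in addition that $\Delta_g+h$ is coercive and that $M$ has no nonzero conformal Killing form. There are $r_0,\eps_0>0$, depending only on $g,h,f,X$, such that if $\|b\|_{L^\infty}+\|\sigma\|_{L^\infty}+\|Y\|_{L^\infty}\le\eps_0$, then \eqref{Syst} has a solution with $\max_Mu\ge r_0$. If also $(b,\sigma)\not\equiv(0,0)$, it has a second solution, with $\max_Mu\le r_0/2$.
\end{thm}

Neither part of the theorem restricts the size of $X$. A first consequence is that solutions of perturbed systems stay close to solutions of the unperturbed one. It follows from the theorem and Lemma \ref{LemComp}.

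\begin{cor}[Stability]\label{CorStab}
Let $f$ be admissible, let one of {\rm(i)--(iii)} hold, and let $(b,\sigma)\not\equiv(0,0)$. If $D_\al\to D$ and $(u_\al,W_\al)\in\mathcal S(D_\al)$, then a subsequence converges in $C^{1,\theta}$ to an element of $\mathcal S(D)$. In particular $\mathcal S(D)$ is compact.
\end{cor}

In the physical dimension the inequality in (i) is automatic for data that come from the constraint equations. The focusing case then takes a simple form, which includes the vacuum case $b\equiv0$.

\begin{cor}[Focusing Case]\label{CorFoc}
Let $(M,g)$ be a closed connected $3$-manifold that is not conformally diffeomorphic to the round sphere. If $f>0$ and $h\le\frac18S_g$, then the uniform bound of Theorem \ref{MainThm} holds for all $b$, $\sigma$, $X$ and $Y$.
\end{cor}

The exception in (i) is needed: on the unit $3$-sphere the conformal group makes $\mathcal S(D)$ unbounded for $D=(\frac34,1,0,0,0,0)$. Case (ii) does not extend to $n\ge6$, by the examples in \cite{DruHebEL,PreRed,PreWei}. Some smallness is needed for existence, since $\mathcal S(D)$ is empty when $\min_Mb$ is large. We do not know whether the transversality in (A1), or (A2), can be removed.

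\medskip
The guiding idea comes from the work of Druet and Hebey \cite{DruHebKGM} on electrostatic Klein-Gordon-Maxwell systems. There the second equation is subcritical, so that the coupled field is compact in H\"older spaces and becomes trivial when $u$ concentrates. They call this phase compensation. It leaves a Yamabe type equation, whose blow-up contradicts the positive mass theorem. We find a similar effect in \eqref{Syst}. After division by $(\max u)^N$, the tensor $\LL_gW$ is compact in H\"older spaces, and blow-up forces it to vanish at a definite rate on $\{f\ge0\}$. Two further arguments are needed. Unique continuation carries the vanishing into $\{f<0\}$. Then, as the negative power of $u$ is not a small perturbation away from the concentration point, we replace the upper bounds and the isolation of blow-up points of \cite{DruHebKGM} by an argument that uses lower bounds only.

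\medskip
Section \ref{SecBack} recalls the origin of \eqref{Syst}, gives an application to vacuum data, and discusses earlier work. Section \ref{SecEx} derives the existence part of the theorem from the uniform bound. The bound is proved in Sections \ref{SecUC} to \ref{SecEnd}, which treat in turn unique continuation, compensation, the estimates near the highest bubble, and the final contradiction.

\section{The conformal method and the origin of the system}\label{SecBack}

Initial data for gravity coupled to a scalar field with potential $\mathcal V$ consist of a metric $\tilde g$, a symmetric $2$-tensor $\tilde k$, and two functions $\psi$ and $\tilde\Pi$. They must satisfy
\begin{equation}\label{Constr}
\begin{split}
&S_{\tilde g}+(\operatorname{tr}_{\tilde g}\tilde k)^2-|\tilde k|^2_{\tilde g}=\tilde\Pi^2+|d\psi|^2_{\tilde g}+2\mathcal V(\psi),\\
&\dv_{\tilde g}\tilde k-d\operatorname{tr}_{\tilde g}\tilde k=\tilde\Pi\,d\psi .
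\end{split}
\end{equation}
In the conformal method, see Choquet-Bruhat, Isenberg and Pollack \cite{CIP}, one prescribes $g$, $\psi$, $\sigma$, a function $\Pi$ and the mean curvature $\tau$, and one sets
$$\tilde g=u^{N-2}g,\qquad \tilde k=\frac\tau n\tilde g+u^{-2}(\sigma+\LL_gW),\qquad \tilde\Pi=u^{-N}\Pi .$$
With $c_n=\frac{n-2}{4(n-1)}$ and $\mathcal B=2\mathcal V(\psi)-\frac{n-1}n\tau^2$, the equations \eqref{Constr} become
\begin{equation}\label{Phys}
\begin{cases}
c_n^{-1}\Delta_gu+(S_g-|d\psi|^2)u=\mathcal Bu^{N-1}+\bigl(\Pi^2+|\sigma+\LL_gW|^2\bigr)u^{-N-1}\\
\Lame_gW=-\frac{n-1}nu^Nd\tau-\Pi\,d\psi .
\end{cases}
\end{equation}
Once $\sigma$ and $W$ are multiplied by $\sqrt{c_n}$, this is \eqref{Syst} with $h=c_n(S_g-|d\psi|^2)$, $f=c_n\mathcal B$ and $b=c_n\Pi^2$. The vacuum equations with cosmological constant $\Lambda$ correspond to $\psi\equiv\Pi\equiv0$ and $\mathcal V\equiv\Lambda$. Theorem \ref{MainThm} and Corollary \ref{CorStab}, in case (i), give the following statement.

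\begin{cor}[Vacuum data with a positive cosmological constant]\label{CorVac}
Let $(M,g)$ be a closed connected $3$-manifold with no nonzero conformal Killing form on any open set. Let $\tau$ be any smooth function, and let $3\Lambda>\min_M\tau^2$ be a regular value of $\tau^2$. For every $\sigma\not\equiv0$, the set of solutions of the vacuum system \eqref{Phys} is compact in $C^{1,\theta}$. If $g$ has positive Yamabe invariant, there is a solution when $\sigma\equiv0$, and there are at least two when $\sigma\not\equiv0$ is small.
\end{cor}

By Sard's theorem almost every $\Lambda>\frac13\min_M\tau^2$ is allowed. If $\tau$ vanishes somewhere, this means almost every $\Lambda>0$.

\medskip
For vacuum data with $\Lambda=0$, constant and nearly constant mean curvatures were treated by Isenberg \cite{Ise} and by Isenberg and Moncrief \cite{IseMon}. Solutions with arbitrary $\tau$ and small $\sigma$ were found by Holst, Nagy and Tsogtgerel \cite{HNT} and by Maxwell \cite{Max}; see also Coudray and Gicquaud \cite{CouGic}. Small data results with a scalar field are due to Premoselli \cite{PreEx} and to Gicquaud and Nguyen \cite{GicNgu}. The small solution in Theorem \ref{MainThm} is of this known kind, and only the other one is new. When $f<0$, Dahl, Gicquaud and Humbert \cite{DGH} showed that blow-up produces a nonzero solution of a limit equation, and such solutions can exist \cite{DGH,Ngu}. Inequality \eqref{LimIneq} below is a version of their equation.

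\medskip
For the decoupled equation with $f>0$ we refer to Hebey, Pacard and Pollack \cite{HPP} for existence, to Druet and Hebey \cite{DruHebEL} for stability when $n\le5$, and to Ma and Wei \cite{MaWei} and Premoselli \cite{PreMult} for multiplicity. Without the negative power, and for constant $f$, conditions (i) and (iii) go back to Li and Zhu \cite{LiZhu} and Druet \cite{Dru}. For the coupled system the closest results are those of \cite{DruPre,PreStab}, where conditions of the type (ii) and (iii) already appear. Radial data are studied by Castillon and Nguyen-The \cite{CasNgu}.

\medskip
We borrow several techniques. The rescaling near $\{f=0\}$ comes from the theory of indefinite problems, see Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN}. The linearization around a bubble follows Chen and Lin \cite{CheLin} and Marques \cite{Mar}. That a lower bound far from the bubble may suffice is familiar from the moving sphere proofs of Harnack type inequalities, as in Li and Zhang \cite{LiZha}. Our Carleman estimate adapts the classical one for Dirac operators \cite{AKS,BooWoj}; for Lam\'e systems with bounded lower order terms see Weck \cite{Wec}.

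\section{Degree theory and the existence part of Theorem \ref{MainThm}}\label{SecEx}

We begin with tools that are used throughout. The operator $\Lame_g$ is elliptic, and its kernel consists of the conformal Killing forms. If $W$ is orthogonal to this kernel and $1<q<\infty$, then
\begin{equation}\label{LameEst}
\|W\|_{H^{2,q}}\le C_q\|\Lame_gW\|_{L^q} .
\end{equation}
Thus a bound on $u$ in $L^\infty$ gives a bound on $W$ in $C^{1,\theta}$. Next, if $u>0$ satisfies $\Delta_gu+hu\ge\lambda u$ in a geodesic ball of small radius $r$, for a constant $\lambda$, then
\begin{equation}\label{Eigen}
\lambda\le Cr^{-2}+\|h\|_{L^\infty} .
\end{equation}
This follows by testing against the first Dirichlet eigenfunction of the ball. The following lemma deals with the negative power.

\begin{lem}\label{LemPos}
Let $g_\al$ be metrics on a connected manifold that converge in $C^2_{loc}$ to a metric. Let $v_\al>0$ solve $\Delta_{g_\al}v_\al+c_\al v_\al=a_\al v_\al^{-N-1}$, where $v_\al$, $c_\al$ and $a_\al\ge0$ are locally uniformly bounded. Suppose that $v_\al(y_\al)\ge2s>0$ for points $y_\al$ in a compact set. Then a subsequence of $(v_\al)_\al$ converges in $C^{1,\theta}_{loc}$ to a positive function.
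\end{lem}

\begin{proof}[Proof of Lemma \ref{LemPos}]
The right-hand side is locally bounded where $v_\al>s$. Hence $z_\al=(v_\al-s)^+$ satisfies $\Delta_{g_\al}z_\al\le C$ weakly near $y_\al$. The local maximum principle \cite[Theorem 8.17]{GilTru} gives
$$s\le z_\al(y_\al)\le Cr^{-n/2}\|z_\al\|_{L^2(B_{y_\al}(r))}+Cr^2 .$$
Fix $r$ small. Since $v_\al$ is bounded, its integral over $B_{y_\al}(r)$ is bounded away from zero. Locally $\Delta_{g_\al}v_\al+Cv_\al\ge0$, so the weak Harnack inequality \cite[Theorem 8.18]{GilTru} bounds $v_\al$ away from zero on every compact set. Interior $H^{2,q}$ estimates conclude the proof.
\end{proof}

The lemma applies equally to sequences defined on balls that exhaust $\R^n$.

\begin{lem}\label{LemComp}
Let $D_\al\to D$ and $(u_\al,W_\al)\in\mathcal S(D_\al)$, with $(u_\al)_\al$ bounded in $L^\infty$. Suppose that $\max_Mu_\al\not\to0$, or that $(b,\sigma)\not\equiv(0,0)$. Then a subsequence converges in $C^{1,\theta}$ to an element of $\mathcal S(D)$.
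\end{lem}

\begin{proof}[Proof of Lemma \ref{LemComp}]
The tensors $\sigma_\al$ and $\LL_gW_\al$ are orthogonal in $L^2$. Integrating the first equation we find that
$$\int_M\bigl(b_\al+|\sigma_\al|^2\bigr)dv_g\le\int_M\bigl(b_\al+|\sigma_\al+\LL_gW_\al|^2\bigr)dv_g\le C\bigl(\max_Mu_\al\bigr)^{N+2} .$$
So $\max_Mu_\al\not\to0$ in both cases. We conclude by \eqref{LameEst} and Lemma \ref{LemPos}. The limit is smooth by elliptic regularity.
\end{proof}

The next proof uses the uniform bound of Theorem \ref{MainThm}. Nothing in the later sections depends on it.

\begin{proof}[Proof of the existence part of Theorem \ref{MainThm}]
Let $\mathcal C$ be the cone of nonnegative continuous functions on $M$, and let $\mathcal C_r=\{u\in\mathcal C:\|u\|_{L^\infty}<r\}$. Given $u\in\mathcal C$ and $t>0$, let $W$ be the unique solution of $\Lame_gW=u^NX+Y$, and set $a=t+b+|\sigma+\LL_gW|^2$. We define $v=\mathcal T_t(u)$ as the positive solution of
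$$\Delta_gv+\bigl(h+f^-u^{N-2}\bigr)v=f^+u^{N-1}+av^{-N-1},$$
where $f^\pm=\max(\pm f,0)$. To see that it exists, let $\varphi>0$ solve $\Delta_g\varphi+h\varphi=1$. Small positive constants are subsolutions, and $s\varphi$ is a supersolution as soon as
$$s\ge\|f\|_{L^\infty}\|u\|_{L^\infty}^{N-1}+\|a\|_{L^\infty}(s\min\varphi)^{-N-1} .$$
The solution is unique, by coercivity and because $v^{-N-1}$ is decreasing in $v$. It satisfies
\begin{equation}\label{SizeT}
\|\mathcal T_t(u)\|_{L^\infty}\le C\bigl(\|u\|_{L^\infty}^{N-1}+\|a\|_{L^\infty}^{1/(N+2)}\bigr).
\end{equation}
The two barriers, elliptic estimates and uniqueness show that $(t,u)\mapsto\mathcal T_t(u)$ is continuous and compact on $[t_0,t_1]\times\mathcal C$ for $0<t_0<t_1$. The fixed points of $\mathcal T_t$ correspond to the elements of $\mathcal S(D_t)$, where $D_t$ is $D$ with $b$ replaced by $b+t$.

Take $\eps_0=r_0^{2N}$ with $r_0\le1$. If $t\le\eps_0$ and $\|u\|_{L^\infty}\le r_0$, then $\|a\|_{L^\infty}\le Cr_0^{2N}$ by \eqref{LameEst}. Since $2N>N+2$, \eqref{SizeT} shows that $\|\mathcal T_t(u)\|_{L^\infty}\le r_0/2$ when $r_0$ is small in terms of $g,h,f,X$. The fixed point index \cite{Ama} of $\mathcal T_t$ in $\mathcal C_{r_0}$ is then $1$.

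In a ball where $f\ge\kappa>0$, Young's inequality gives $fu^{N-2}+tu^{-N-2}\ge\kappa^{1-1/n}t^{1/n}$. By \eqref{Eigen}, $\mathcal S(D_{t_1})$ is empty for some large $t_1>\eps_0$. Each $D_t$ with $0\le t\le t_1$ satisfies the assumptions of the theorem. By compactness of $[0,t_1]$, there is $R>r_0$ such that all fixed points of the maps $\mathcal T_t$, $0<t\le t_1$, lie in $\mathcal C_R$. By homotopy invariance the index of $\mathcal T_t$ in $\mathcal C_R$ is $0$.

For $0<t\le\eps_0$, it follows that $\mathcal T_t$ has one fixed point with $r_0\le\max u\le R$ and another with $\max u\le r_0/2$. We let $t\to0$ and apply Lemma \ref{LemComp}.
\end{proof}

\section{Unique continuation with a singular coefficient}\label{SecUC}

We need unique continuation for $\Lame_g$ with a first order term that is unbounded along the initial hypersurface.

\begin{lem}\label{LemCarl}
Let $\Omega\subset M$ be a nonempty open set with smooth boundary, and let $t=d_g(\cdot,\Omega)$. Let $W\in H^2$ be a $1$-form that vanishes in $\Omega$ and satisfies $|\Lame_gW|\le C_0t^{-1/2}|\nabla W|$ almost everywhere in $\{0<t<T_0\}$, for some $C_0,T_0>0$. Then $W$ vanishes in a neighbourhood of $\overline\Omega$.
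\end{lem}

\begin{proof}[Proof of Lemma \ref{LemCarl}]
Let $T<T_0$ be small, so that $t$ is smooth up to the boundary in $\Sigma=\{0<t<T\}$. For $0<\eps\le T/12$ and $k\ge1$, set $s=t+\eps$ and $\|\psi\|_k=\|s^{-k}\psi\|$, where $\|\cdot\|$ is the norm of $L^2(\Sigma)$. The constants $C$ below do not depend on $k$, $\eps$ or $T$, and the constants $C_k$ do not depend on $\eps$.

Let $\mathcal D=d+d^\star$ act on forms of mixed degree. We first show that, if $T$ is small,
\begin{equation}\label{Carl1}
k^{1/2}\|\psi\|_{k+1}+k^{-1/2}\|\nabla\psi\|_k\le C\|\mathcal D\psi\|_k
\end{equation}
for all $\psi\in H^1_0(\Sigma)$. We may take $\psi$ smooth with compact support. In an orthonormal frame with $e_1=\nabla t$ we have $\mathcal D=\sum_jc_j\nabla_{e_j}$, where the $c_j$ are skew-symmetric, anticommute, and satisfy $c_j^2=-1$. For $j\ge2$ the product $c_1c_j$ is skew-symmetric. Therefore
$$-c_1\mathcal D=\nabla_{e_1}-\sum_{j\ge2}c_1c_j\nabla_{e_j}=A+B+Q,$$
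where $A=\nabla_{e_1}+\frac12\dv_ge_1$ is formally skew-symmetric, $B$ is a formally symmetric operator of first order, and $Q$ has order zero. The principal symbol of $A$ is scalar, so $[B,A]$ has order one. Set $z=s^{-k}\psi$ and $S=B+k/s$. Then $-s^{-k}c_1\mathcal D\psi=(S+A+Q)z$ and $[S,A]=k/s^2+[B,A]$. With
$$\mathcal N^2=\|Sz\|^2+\|Az\|^2+k\|z/s\|^2,$$
integration by parts gives
$$\|(S+A)z\|^2\ge\mathcal N^2-C\|z\|\bigl(\|\nabla z\|+\|z\|\bigr).$$
Since $s\le2T$, we have $\|z\|\le2Tk^{-1/2}\mathcal N$. By the Bochner formula,
$$\|\nabla z\|\le\|\mathcal Dz\|+C\|z\|\le\|Sz\|+\|Az\|+k\|z/s\|+C\|z\|\le Ck^{1/2}\mathcal N .$$
Thus $\|(S+A)z\|^2\ge(1-CT)\mathcal N^2$ and $\|Qz\|\le CT\mathcal N$. For small $T$ we get $\mathcal N\le C\|\mathcal D\psi\|_k$. As $\|\nabla\psi\|_k\le\|\nabla z\|+k\|z/s\|$, this proves \eqref{Carl1}.

Now let $V\in H^2(M)$ be a $1$-form that vanishes outside $\Sigma$, and let $\omega=\frac{2(n-1)}nd^\star V+dV$. Then $|\mathcal DV|\le|\omega|$, and the Weitzenb\"ock formula gives
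$$\mathcal D\omega=\frac{2(n-1)}ndd^\star V+d^\star dV=\Lame_gV+2\operatorname{Ric}_g(V).$$
We apply \eqref{Carl1} to $V$ with exponent $k+1$, and then to $\omega$ with exponent $k$:
$$\|V\|_{k+2}+\|\nabla V\|_{k+1}\le Ck^{1/2}\|\omega\|_{k+1}\le C\|\Lame_gV\|_k+C\|V\|_k .$$
The last term is at most $CT^2\|V\|_{k+2}$. For small $T$ we obtain
\begin{equation}\label{Carl2}
\|V\|_{k+2}+\|\nabla V\|_{k+1}\le C\|\Lame_gV\|_k .
\end{equation}
The $H^2$ estimate for $\Lame_g$, applied to $s^{-k}V$, then gives $\|\nabla^2V\|_k\le C_k\|\Lame_gV\|_k$. In the part of $\Sigma$ where $t\ge\eps$ we have $t^{-1/2}\le2\sqrt T/s$. In the part where $t<\eps$ we have $\eps\le s\le2\eps$, and Hardy's inequality along the normal geodesics gives
$$\int_{\{0<t<\eps\}}t^{-1}|\nabla V|^2dv_g\le C\eps\int_{\{0<t<\eps\}}|\nabla^2V|^2dv_g,$$
because $\nabla V$ has zero trace on $\partial\Omega$. Altogether,
\begin{equation}\label{Carl3}
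\|t^{-1/2}\nabla V\|_k\le\bigl(C\sqrt T+C_k\sqrt\eps\bigr)\|\Lame_gV\|_k .
\end{equation}

Fix $T$ such that $C_0C\sqrt T\le\frac14$. Take $V=\chi(t)W$, where $\chi$ is smooth, equals $1$ for $t\le T/2$ and vanishes for $t\ge T$. Then $|\Lame_gV|\le C_0t^{-1/2}|\nabla V|+F$ in $\Sigma$, with $F\in L^2$ supported in $\{t\ge T/2\}$. Given $k$, choose $\eps$ such that $C_0C_k\sqrt\eps\le\frac14$. By \eqref{Carl3}, $\|\Lame_gV\|_k\le2(T/2)^{-k}\|F\|$. Since $s\le T/3$ where $t\le T/4$, \eqref{Carl2} yields
$$\|W\|_{L^2(\{t\le T/4\})}\le C(2/3)^k\|F\| .$$
We let $k\to+\infty$.
\end{proof}

\begin{lem}\label{LemUC}
Let $f$ satisfy {\rm(A1)}, and let $W\in H^2$ be a $1$-form such that $|\Lame_gW|\le C|f|^{-1/2}|\nabla W|$ almost everywhere in $M$. If $W$ vanishes on a nonempty open set, then $W\equiv0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemUC}]
Let $O$ be the largest open set on which $W$ vanishes, and let $\Omega$ be a component of $\{f\ne0\}$ that meets $O$. Given $x\in\Omega\cap\overline O$, choose a small $r$ with $B_x(3r)\subset\Omega$, and $y\in O$ with $d_g(x,y)<r$. Lemma \ref{LemCarl}, applied to balls centred at $y$, shows that the largest such ball in $O$ has radius at least $2r$. Hence $x\in O$, and $\Omega\subset O$ by connectedness.

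By (A1), $\Omega$ has smooth boundary and $|f|\ge c\,d_g(\cdot,\Omega)$ near $\partial\Omega$. Lemma \ref{LemCarl} gives $\overline\Omega\subset O$, so $O$ meets every component of $\{f\neq0\}$ adjacent to $\Omega$. There are finitely many components and $M$ is connected. Therefore $O=M$.
\end{proof}

\section{Compensation and the location of blow-up}\label{SecComp}

Suppose that the uniform bound fails. By \eqref{LameEst} there are $D_\al\to D$ and $(u_\al,W_\al)\in\mathcal S(D_\al)$ such that
\begin{equation}\label{BlowUp}
\gamma_\al=u_\al(x_\al)=\max_Mu_\al\to+\infty .
\end{equation}
We pass to subsequences freely, and we assume that $x_\al\to x_0$. In this section and the next, the only assumption on $D$ is that $f$ is admissible. Set
$$\eps_\al=\gamma_\al^{-\frac2{n-2}},\quad w_\al=\frac{u_\al}{\gamma_\al},\quad \hat W_\al=\eps_\al^nW_\al,\quad a_\al=\eps_\al^{2n}\bigl(b_\al+|\sigma_\al+\LL_gW_\al|^2\bigr).$$
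Then $0<w_\al\le1$, and
\begin{equation}\label{NormSyst}
\begin{cases}
\eps_\al^2(\Delta_gw_\al+h_\al w_\al)=f_\al w_\al^{p}+a_\al w_\al^{-N-1}\\
\Lame_g\hat W_\al=w_\al^NX_\al+\eps_\al^nY_\al .
\end{cases}
\end{equation}
By \eqref{LameEst}, $(\hat W_\al)_\al$ is bounded in every $H^{2,q}$. In particular,
\begin{equation}\label{Holder}
\|\LL_g\hat W_\al\|_{C^{0,3/4}}\le C,\qquad \sqrt{a_\al}=|\LL_g\hat W_\al|+O(\eps_\al^n).
\end{equation}
The compensation estimate is the following.

\begin{lem}\label{LemCompens}
For large $\al$ we have $a_\al\le C\bigl(\eps_\al^{6/7}+(f_\al^-)^{3/2}\bigr)$ in $M$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemCompens}]
Let $r=\eps_\al^{4/7}$ and $x\in M$. We claim that there is $y\in M$ such that
$$d_g(x,y)\le C\bigl(r+f_\al^-(x)\bigr)\quad\text{and}\quad f_\al\ge0\text{ in }B_y(r).$$
Let $L>0$ be a common Lipschitz constant of the $f_\al$. By (A1) there is $c_0>0$ such that $|\nabla f_\al|\ge c_0$ on $\{|f_\al|\le c_0\}$ for large $\al$. If $f_\al(x)\ge Lr$, take $y=x$. If $-c_0\le f_\al(x)<Lr$, follow the gradient line of $f_\al$ from $x$ up to the level $Lr$. If $f_\al(x)<-c_0$, take for $y$ a maximum point of $f$. This proves the claim.

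Since $w_\al\le1$, we have $\eps_\al^2(\Delta_gw_\al+h_\al w_\al)\ge a_\al w_\al$ in $B_y(r)$. By \eqref{Eigen}, the infimum of $a_\al$ on this ball is at most $C\eps_\al^2r^{-2}$. Then \eqref{Holder} gives
$$\sqrt{a_\al(x)}\le C\eps_\al r^{-1}+C\bigl(r+f_\al^-(x)\bigr)^{3/4},$$
and $\eps_\al r^{-1}=r^{3/4}=\eps_\al^{3/7}$.
\end{proof}

We now extend the vanishing to the region where $f$ is negative. This is the only place where (A2) is used.

\begin{lem}\label{LemVanish}
We have $\hat W_\al\to0$ in $C^1$, and $a_\al\to0$ uniformly in $M$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemVanish}]
We may assume that $\hat W_\al\to\hat W$ in $C^1$ and weakly in $H^2$. Then $a_\al\to|\LL_g\hat W|^2$ uniformly, and $\LL_g\hat W=0$ on $\{f\ge0\}$ by Lemma \ref{LemCompens}.

Let $f(x)<0$, and let $r$ be small, so that $f<0$ on the closure of $B_x(r)$. The function $w_\al-r^{-2}d_g(x,\cdot)^2$ is positive at $x$ and nonpositive on $\partial B_x(r)$. It therefore has an interior maximum point $y_\al$. There $w_\al(y_\al)\ge w_\al(x)$ and $\Delta_gw_\al(y_\al)\ge-Cr^{-2}$. Multiplying the first equation in \eqref{NormSyst} by $w_\al^{N+1}$ we get
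$$|f_\al(y_\al)|\,w_\al(x)^{2N}\le a_\al(y_\al)+C\eps_\al^2r^{-2} .$$
Let $\al\to+\infty$ and then $r\to0$. This gives $\limsup w_\al(x)^N\le|f(x)|^{-1/2}|\LL_g\hat W(x)|$. By the second equation and Fatou's lemma,
\begin{equation}\label{LimIneq}
|\Lame_g\hat W|\le|X|\,|f|^{-1/2}\,|\LL_g\hat W|
\end{equation}
almost everywhere in $\{f<0\}$. Both sides vanish in $\{f>0\}$, so \eqref{LimIneq} holds almost everywhere in $M$.

By (A2), there is a conformal Killing form $W_0$ on $M$ such that $\hat W-W_0$ vanishes on a component of $\{f>0\}$. The form $\hat W-W_0$ also satisfies \eqref{LimIneq}, and Lemma \ref{LemUC} gives $\hat W=W_0$. Since $\hat W$ is orthogonal to the conformal Killing forms, $\hat W=0$.
\end{proof}

The next lemma keeps $x_\al$ away from the transition layer around $\{f=0\}$. Let $\xi$ be the Euclidean metric. We use the Liouville theorem of Du and Li \cite{DuLi}, see also Pol\'a\v cik and Quittner \cite{PolQui}: for $p>1$, the equation $\Delta_\xi v=y_1v^p$ has no bounded positive solution in $\R^n$.

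\begin{lem}\label{LemLayer}
We have $\eps_\al^{-2/3}f_\al(x_\al)\to+\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemLayer}]
Let $\ell_\al=\eps_\al^{2/3}$. At the maximum point $x_\al$, \eqref{NormSyst} gives $f_\al^-(x_\al)\le a_\al(x_\al)+C\eps_\al^2$. By Lemma \ref{LemVanish}, $f_\al^-(x_\al)\to0$. Lemma \ref{LemCompens} then improves this to $f_\al^-(x_\al)\le C\eps_\al^{6/7}=o(\ell_\al)$.

If the lemma is false, we may thus assume that $f_\al(x_\al)/\ell_\al\to c\in[0,+\infty)$. Then $f(x_0)=0$ and $\nabla f(x_0)\ne0$. In normal coordinates at $x_\al$, dilated by $1/\ell_\al$, the first equation becomes
$$\Delta w_\al+\ell_\al^2h_\al w_\al=\ell_\al^{-1}f_\al w_\al^p+\ell_\al^{-1}a_\al w_\al^{-N-1},$$
for metrics that converge to $\xi$. Locally uniformly, $\ell_\al^{-1}f_\al\to c+\nabla f(x_0)\cdot y$, and $\ell_\al^{-1}a_\al\to0$ by Lemma \ref{LemCompens}. Lemma \ref{LemPos} produces a solution $0<v\le1$ of $\Delta_\xi v=(c+\nabla f(x_0)\cdot y)v^p$ in $\R^n$. After a rigid motion and a dilation, this contradicts the Liouville theorem.
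\end{proof}

\section{One-sided blow-up estimates}\label{SecBub}

We set
$$\kappa_\al=f_\al(x_\al),\qquad \mu_\al=\eps_\al\kappa_\al^{-1/2},\qquad \beta_\al=\frac{\mu_\al}{\kappa_\al},\qquad R_\al=\frac\rho{\beta_\al},$$
where $\rho\in(0,1)$ is a small parameter. By Lemma \ref{LemLayer}, $f(x_0)\ge0$ and $\beta_\al\to0$. Also $\mu_\al\le C\beta_\al$. We work in normal coordinates at $x_\al$, with converging frames, and we write $r=|y|$ and $B(R)=\{r<R\}$. On $B(R_\al)$ we define
$$v_\al(y)=w_\al(\mu_\al y),\quad K_\al(y)=\frac{f_\al(\mu_\al y)}{\kappa_\al},\quad \tilde a_\al(y)=\frac{a_\al(\mu_\al y)}{\kappa_\al},$$
as well as $\tilde h_\al(y)=h_\al(\mu_\al y)$ and $g_\al(y)=g(\mu_\al y)$. Then
\begin{equation}\label{EqV}
\Delta_{g_\al}v_\al+\mu_\al^2\tilde h_\al v_\al=K_\al v_\al^p+\tilde a_\al v_\al^{-N-1} .
\end{equation}
We have $|K_\al-1|\le C\beta_\al r$, so $\frac12\le K_\al\le2$ in $B(R_\al)$ if $\rho$ is small. By Lemmas \ref{LemCompens} and \ref{LemLayer}, $\tilde a_\al\to0$ uniformly there. By Lemma \ref{LemPos}, $v_\al$ converges in $C^1_{loc}$ to a positive solution of $\Delta_\xi U=U^p$ with $U\le U(0)=1$. According to Caffarelli, Gidas and Spruck \cite{CGS}, the only such solution is
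$$U(y)=\Bigl(1+\frac{r^2}{n(n-2)}\Bigr)^{-\frac{n-2}2} .$$
The remainder $\phi_\al=v_\al-U$ satisfies $\phi_\al(0)=0$, $\nabla\phi_\al(0)=0$, and
\begin{equation}\label{EqPhi}
\Delta_{g_\al}\phi_\al+\mu_\al^2\tilde h_\al\phi_\al=K_\al(v_\al^p-U^p)+\tilde a_\al v_\al^{-N-1}+E_\al,
\end{equation}
where $E_\al=K_\al U^p-\Delta_{g_\al}U-\mu_\al^2\tilde h_\al U$. For a radial function $\psi$,
\begin{equation}\label{Radial}
\Delta_{g_\al}\psi=\Delta_\xi\psi+\frac{\mu_\al^2}{3r}\operatorname{Ric}_{x_\al}(y,y)\psi'+O\bigl(\mu_\al^3r^2|\psi'|\bigr).
\end{equation}
Let $e_\al=\nabla K_\al(0)=\beta_\al\nabla f_\al(x_\al)$. Taylor's formula and \eqref{Radial} give, in $B(R_\al)$,
\begin{equation}\label{EstE}
E_\al=(e_\al\cdot y)U^p+O\bigl(\beta_\al^2(1+r)^{2-n}\bigr).
\end{equation}

Let now $(m_\al)_\al$ be any sequence of real numbers such that
\begin{equation}\label{Defm}
\phi_\al\ge m_\al\quad\text{on }\partial B(R_\al).
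\end{equation}
Let $\eta_\al=\beta_\al$ if $n=3$, $\eta_\al=\beta_\al^{3/2}$ if $n=4$, and $\eta_\al=\beta_\al^2$ if $n\ge5$. Let $\eta_\al'=\beta_\al$ if $n=3$, and $\eta_\al'=0$ otherwise. With a radius $R_0$ fixed in the next lemma, we set
\begin{equation}\label{DefDelta}
\delta_\al=\|\phi_\al\|_{L^\infty(B(R_0))}+|m_\al|+|e_\al|+\eta_\al .
\end{equation}

\begin{lem}\label{LemBarrier}
There are $R_0,C_1,C_2>0$, independent of $\rho$ and of $(m_\al)_\al$, such that for small $\rho$ and large $\al$,
$$\phi_\al\ge m_\al-C_1\rho\bigl(|m_\al|+\eta_\al'\bigr)-C_2\delta_\al r^{-1/2}\quad\text{for }R_0\le r\le R_\al .$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemBarrier}]
Let $P=\Delta_{g_\al}+\mu_\al^2\tilde h_\al-2pU^{p-1}\mathbf 1_{\{\phi_\al<0\}}$. The term $K_\al(v_\al^p-U^p)$ is nonnegative where $\phi_\al\ge0$, and at least $2pU^{p-1}\phi_\al$ elsewhere. Since $\tilde a_\al\ge0$, \eqref{EqPhi} gives $P\phi_\al\ge-|E_\al|$.

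In the annulus $R_0\le r\le R_\al$ we have $U^{p-1}\le Cr^{-4}$ and $\mu_\al^2\le C\rho^2/(R_\al r)$. By \eqref{Radial}, for $R_0$ large and $\rho$ small,
$$P(r^{-1/2})\ge\frac18r^{-5/2},\quad P\Bigl(1-\frac r{R_\al}\Bigr)\ge\frac1{R_\al r}-\frac C{r^4},\quad |P(1)|\le\frac{C\rho^2}{R_\al r}+\frac C{r^4} .$$
The first inequality shows that $P$ satisfies the maximum principle in the annulus. We have $\beta_\al^2r^{2-n}=\rho\beta_\al/(R_\al r)$ if $n=3$, and $\beta_\al^2r^{2-n}\le\eta_\al r^{-5/2}$ if $n\ge4$. So \eqref{EstE} gives
$$|E_\al|\le C\delta_\al r^{-5/2}+\frac{C\rho\eta'_\al}{R_\al r} .$$
Consider
$$\psi=m_\al-C_1\rho\bigl(|m_\al|+\eta_\al'\bigr)\Bigl(1-\frac r{R_\al}\Bigr)-C_2\delta_\al r^{-1/2} .$$
Choose $C_1$ large to absorb the terms in $1/(R_\al r)$, and then $C_2$ large to absorb the others. Then $P\psi\le-|E_\al|$ in the annulus. We have $\psi\le m_\al\le\phi_\al$ for $r=R_\al$, and $\psi\le-\delta_\al\le\phi_\al$ for $r=R_0$ if $C_2\ge2\sqrt{R_0}$. Hence $\phi_\al\ge\psi$.
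\end{proof}

For the linearized equation a lower bound is enough to obtain the Pohozaev relations. Let $Z=-\frac{n-2}2U-rU'$. The functions $Z$ and $\partial_iU$ solve $\Delta_\xi\Phi=pU^{p-1}\Phi$, and by Bianchi and Egnell \cite{BiaEgn} they span the solutions in $\dot H^1(\R^n)$. Note that $r^{n-2}Z$ has a positive limit at infinity.

\begin{lem}\label{LemLin}
Let $\Phi\in C^1(\R^n)$ be bounded from below and be a weak solution of
$$\Delta_\xi\Phi=pU^{p-1}\Phi+\nu+E,$$
where $\nu\ge0$ and $E$ are continuous and $|E|\le C(1+r)^{-3}$. Then $\int\nu U\,dy<+\infty$. If $\nu\equiv0$, then $\Phi$ has a finite limit $\Phi_\infty$ at infinity, and
\begin{equation}\label{Poho}
\int_{\R^n}E\,\partial_iU\,dy=0,\qquad\int_{\R^n}EZ\,dy=-c\,\Phi_\infty,
\end{equation}
where $c>0$ depends only on $n$. If moreover $E\equiv0$, $\Phi(0)=0$ and $\nabla\Phi(0)=0$, then $\Phi\equiv0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemLin}]
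Let $F$ be the right-hand side and $\Gamma$ the Newtonian kernel. Since $F^-\le C(1+r)^{-3}$, we have $\Gamma*F^-\le C(1+r)^{-1/2}$. The function $\Phi+\Gamma*F^-$ is superharmonic and bounded from below. By the Riesz decomposition theorem there is a constant $\Phi_\infty$ such that
$$\Phi=\Phi_\infty+\Gamma*F^+-\Gamma*F^- .$$
In particular $\int F^+U\,dy$ is finite. So is $\int\nu U\,dy$, because $\nu\le F^++C(1+r)^{-3}$. By Newton's theorem and dominated convergence, the mean of $\Phi$ over $\partial B(r)$ tends to $\Phi_\infty$.

Let $\nu\equiv0$. The functions $r^2U^{p-1}$ and $r^2E$ are bounded. The Harnack inequality for $\Phi-\inf\Phi$ on dyadic annuli and the bound on the means then show that $\Phi$ is bounded. Hence $F=O(r^{-3})$ and $\Phi-\Phi_\infty=O(r^{-1/2})$, and interior estimates give $\nabla\Phi=O(r^{-3/2})$. For $\Psi=Z$ or $\Psi=\partial_iU$, Green's formula reads
$$\int_{B(r)}E\Psi\,dy=\int_{\partial B(r)}\bigl(\Phi\,\partial_r\Psi-\Psi\,\partial_r\Phi\bigr).$$
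Letting $r\to+\infty$ we get \eqref{Poho}.

If also $E\equiv0$, then $\Phi_\infty=0$ and $\Phi=\Gamma*(pU^{p-1}\Phi)$. Iterating this identity gives $\Phi=O(r^{2-n})$ and $\Phi\in\dot H^1$. So $\Phi$ is a combination of $Z$ and the $\partial_iU$, and the conditions at the origin force $\Phi\equiv0$.
\end{proof}

We now pass to the limit in \eqref{EqPhi} at the order $\delta_\al$. The coupling term turns out to vanish at this order as well.

\begin{lem}\label{LemSharp}
Let $\rho$ be small and let $(m_\al)_\al$ satisfy \eqref{Defm}. Along a subsequence,
\begin{equation}\label{SharpEst}
\delta_\al=O\bigl(|m_\al|+\eta_\al\bigr),\qquad e_\al=o(\delta_\al),
\end{equation}
and one of the following holds:

{\rm(a)} $\beta_\al^2=o(\delta_\al)$ and $m_\al\le C_1\rho(|m_\al|+\eta_\al')+o(\delta_\al)$;

{\rm(b)} $\delta_\al=O(\beta_\al^2)$, $n\ge5$, $f(x_0)>0$, $\nabla f(x_0)=0$ and $X(x_0)=0$. If in addition $m_\al=o(\beta_\al^2)$, then \eqref{HighDim} fails at $x_0$.
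\end{lem}

\begin{proof}[Proof of Lemma \ref{LemSharp}]
We may assume that $m_\al/\delta_\al$, $\eta_\al/\delta_\al$ and $\beta_\al^2/\delta_\al$ converge, that $e_\al/\delta_\al\to e$, and that $\mu_\al(\kappa_\al\delta_\al)^{-1/2}\to\zeta$. All these limits are finite, since $\mu_\al^2/\kappa_\al=\kappa_\al\beta_\al^2\le C\delta_\al$.

We first identify the locally uniform limit $E$ of $E_\al/\delta_\al$. If $\beta_\al^2=o(\delta_\al)$, then $E=(e\cdot y)U^p$ by \eqref{EstE}. Otherwise $\delta_\al=O(\beta_\al^2)$. By \eqref{DefDelta} this forces $n\ge5$ and $\nabla f(x_0)=0$. Then $f(x_0)>0$ by (A1), so that $\zeta>0$ and $\mu_\al^2/\delta_\al\to\lambda>0$. In this case \eqref{Radial} gives $E=(e\cdot y)U^p+\lambda E_2$, where
$$E_2=\frac{\nabla^2f(x_0)(y,y)}{2f(x_0)}U^p-\frac{\operatorname{Ric}_{x_0}(y,y)}{3r}U'-h(x_0)U .$$
In both cases $|E|\le C(1+r)^{-3}$.

Let $\Phi_\al=\phi_\al/\delta_\al$ and $\nu_\al=\tilde a_\al v_\al^{-N-1}/\delta_\al$. By \eqref{EqPhi},
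\begin{equation}\label{EqBigPhi}
\Delta_{g_\al}\Phi_\al+c_\al\Phi_\al=\nu_\al+E_\al/\delta_\al,
\end{equation}
where $c_\al\to-pU^{p-1}$ locally uniformly. By Lemma \ref{LemBarrier} and \eqref{DefDelta}, $\Phi_\al\ge-C$ in $B(R_\al)$. Since $\nu_\al\ge0$ and $\Phi_\al(0)=0$, the weak Harnack inequality bounds $\Phi_\al$ in $L^1_{loc}$. Testing \eqref{EqBigPhi} against cut-off functions, we see that $\nu_\al$ is bounded in $L^1_{loc}$. So is $\tilde a_\al/\delta_\al$, because $v_\al\le1$.

We now use the second equation. In our coordinates, let
$$V_\al(y)=\mu_\al^{-1}(\kappa_\al\delta_\al)^{-1/2}\hat W_\al(\mu_\al y),\qquad \mathcal A_\al=\LL_\xi V_\al .$$
At a point $x$ of a normal chart, any $1$-form $W$ satisfies
\begin{align*}
|\LL_gW-\LL_\xi W|&\le C|x|\bigl(|W|+|\partial W|\bigr),\\
|\Lame_gW-\Lame_\xi W|&\le C\bigl(|W|+|\partial W|+|x|^2|\partial^2W|\bigr).
\end{align*}
Fix $q>n$. Recall that $\hat W_\al$ is bounded in $H^{2,q}$ and tends to $0$ in $C^1$. Thus $\mu_\al^2(\partial^2\hat W_\al)(\mu_\al\,\cdot)$ is $O(\mu_\al^{2-n/q})$ in $L^q_{loc}$. With \eqref{NormSyst} and \eqref{Holder} we obtain
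\begin{equation}\label{ConvA}
\begin{split}
&(\tilde a_\al/\delta_\al)^{1/2}=(1+o(1))|\mathcal A_\al|+o(1)\quad\text{locally uniformly},\\
&\Lame_\xi V_\al\to\zeta U^NX(x_0)\quad\text{in }L^q_{loc} .
\end{split}
\end{equation}
In particular $\mathcal A_\al$ is bounded in $L^2_{loc}$. On a Euclidean ball of dimension $n\ge3$, the $H^1$-distance from a $1$-form $V$ to the conformal Killing forms is at most $C\|\LL_\xi V\|_{L^2}$. This is the conformal Korn inequality, see Dain \cite{Dai}. By interior estimates, $V_\al$ is therefore bounded in $H^{2,q}$ on each ball, up to the addition of conformal Killing forms. Hence $\mathcal A_\al\to\mathcal A$ locally uniformly along a subsequence. On each ball $\mathcal A$ has the form $\LL_\xi V$, and
\begin{equation}\label{EqA}
-\dv_\xi\mathcal A=\zeta U^NX(x_0).
\end{equation}

It follows that $\nu_\al\to\nu=|\mathcal A|^2U^{-N-1}$ locally uniformly. By \eqref{EqBigPhi} and interior estimates, $\Phi_\al\to\Phi$ in $C^1_{loc}$, where $\Phi$ is as in Lemma \ref{LemLin}, $\Phi(0)=0$ and $\nabla\Phi(0)=0$. That lemma gives
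$$\int_{\R^n}|\mathcal A|^2U^{-N}dy<+\infty .$$
As $U^N$ is bounded and integrable, $\mathcal A\in L^1\cap L^2$. We test \eqref{EqA} against $\chi(y/R)X(x_0)$, with $\chi$ a cut-off function, and let $R\to+\infty$. This yields
\begin{equation}\label{Xzero}
\zeta X(x_0)=0 .
\end{equation}
So the local potentials $V$ solve $\Lame_\xi V=0$. Their divergence is harmonic and their components are biharmonic. Thus $\mathcal A$ is biharmonic and belongs to $L^2(\R^n)$. By the Fourier transform $\mathcal A\equiv0$, and $\nu\equiv0$.

We may now use \eqref{Poho}. Since $E_2$ is even and $\int y_iU^p\partial_iU\,dy=-\frac1N\int U^Ndy$, the first relation gives $e=0$. This is the second assertion in \eqref{SharpEst}.

Suppose that $\beta_\al^2=o(\delta_\al)$. Then $E\equiv0$, and $\Phi\equiv0$ by Lemma \ref{LemLin}. By \eqref{DefDelta}, $\delta_\al=|m_\al|+\eta_\al+o(\delta_\al)$, which completes \eqref{SharpEst}. Divide the inequality of Lemma \ref{LemBarrier} by $\delta_\al$, and let $\al\to+\infty$ and then $r\to+\infty$. This gives (a).

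Suppose finally that $\delta_\al=O(\beta_\al^2)$. Then \eqref{SharpEst} holds since $\eta_\al=\beta_\al^2$, and $X(x_0)=0$ by \eqref{Xzero}. If $m_\al=o(\beta_\al^2)$, Lemma \ref{LemBarrier} gives $\Phi_\infty\ge0$, and so $\int E_2Z\,dy\le0$ by \eqref{Poho}. Let $I=\int U^2dy$. Euler's beta integral gives $\int r^2U^Ndy=\frac{n^2(n-4)}{4(n-1)}I$, and the equation of $U$ gives $\int r^2|\nabla U|^2dy=\int r^2U^Ndy+nI$. Integrating by parts we deduce that $\int UZ\,dy=I$ and
$$\int rU'Z\,dy=-\frac{3n(n-2)}{4(n-1)}I,\qquad\int r^2U^pZ\,dy=\frac{n(n-2)(n-4)}{4(n-1)}I .$$
Consequently
$$\int_{\R^n}E_2Z\,dy=I\Bigl(\frac{n-2}{4(n-1)}S_g-\frac{(n-2)(n-4)}{8(n-1)}\frac{\Delta_gf}f-h\Bigr)(x_0),$$
and (b) follows.
\end{proof}

\section{Proof of the uniform bound in Theorem \ref{MainThm}}\label{SecEnd}

It remains to choose the numbers $m_\al$. In case (i) they come from the positive mass theorem of Schoen and Yau \cite{SchYau}, which we use in the form given in \cite[Lemma 6.3]{DruHebKGM}. If $n=3$, $H$ is smooth and $\Delta_g+H$ is coercive, its Green's function satisfies
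\begin{equation}\label{Green}
G_H(x_0,x)=\frac1{4\pi d_g(x_0,x)}+A_H+o(1)\quad\text{as }x\to x_0,
\end{equation}
for a number $A_H$ depending on $x_0$. Moreover $A_H>0$ when $H$ satisfies the condition imposed on $h$ in (i). The next lemma gains some room and removes the coercivity assumption.

\begin{lem}\label{LemMass}
In case {\rm(i)} there is a smooth function $H>h$ such that $\Delta_g+H$ is coercive and $A_H>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemMass}]
Let $\lambda_j$ and $\varphi_j$, $j\ge1$, be the eigenvalues and orthonormal eigenfunctions of $\Delta_g+h$, with $\varphi_1>0$. In dimension three Green's functions are in $L^2$. For $-\lambda_1<s<s'$, the resolvent identity therefore gives
$$A_{h+s}-A_{h+s'}=\sum_{j\ge1}\frac{(s'-s)\varphi_j(x_0)^2}{(\lambda_j+s)(\lambda_j+s')}<+\infty .$$
Thus $A_{h+s}$ is continuous in $s$ and tends to $+\infty$ as $s$ decreases to $-\lambda_1$. If $\lambda_1>0$, then $A_h>0$, and we take $H=h+s$ with $s>0$ small. If $\lambda_1\le0$, we take $H=h+s$ with $s$ slightly larger than $-\lambda_1$.
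\end{proof}

\begin{proof}[Proof of the uniform bound in Theorem \ref{MainThm}]
We assume \eqref{BlowUp} and keep the notation of Sections \ref{SecComp} and \ref{SecBub}. Since $v_\al>0$, \eqref{Defm} always holds with
\begin{equation}\label{Trivialm}
m_\al=-U(R_\al)=O(\beta_\al^{n-2}).
\end{equation}
With this choice \eqref{SharpEst} gives $e_\al=o(\beta_\al)$, that is $\nabla f(x_0)=0$. By (A1), $f(x_0)>0$. From now on $\eps_\al$, $\mu_\al$ and $\beta_\al$ are therefore comparable.

\smallskip
\emph{Case} (iii). We keep the choice \eqref{Trivialm}. As $n\ge5$, we have $m_\al=o(\beta_\al^2)$, and $\delta_\al=O(\beta_\al^2)$ by \eqref{SharpEst}. Alternative (b) of Lemma \ref{LemSharp} holds, and it contradicts (iii).

\smallskip
\emph{Case} (ii). Let $L>0$ be a constant with $L\ge|h_\al|+|f_\al|$ for all $\al$. Choose a smooth $b_0\not\equiv0$ such that $0\le b_0\le b_\al$ for large $\al$, and so small that the positive solution $z$ of $\Delta_gz+Lz=b_0$ satisfies $z\le1$. On the set $\{u_\al<z\}$ we have $u_\al<1$, hence $\Delta_gu_\al+Lu_\al\ge b_0$. The maximum principle gives $u_\al\ge z$ in $M$. Thus $v_\al\ge\gamma_\al^{-1}\min_Mz$, and \eqref{Defm} holds for large $\al$ with
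$$m_\al=c\,\beta_\al^{(n-2)/2}$$
for some $c>0$. For $n=3,4,5$ we have $\eta_\al=o(m_\al)$. By \eqref{SharpEst}, $\delta_\al$ is comparable to $m_\al$, so alternative (a) holds. It reads $m_\al\le(C_1\rho+o(1))m_\al$, which is false when $C_1\rho<1$.

\smallskip
\emph{Case} (i). Let $H$ be given by Lemma \ref{LemMass}. For fixed $R>0$, let $F_\al$ be equal to $f_\al u_\al^5$ in $B_{x_\al}(R\mu_\al)$ and to $0$ elsewhere, and let $z_\al$ solve $\Delta_gz_\al+Hz_\al=F_\al$. We have $\kappa_\al\gamma_\al^4\mu_\al^2=1$ and $v_\al\to U$. Hence, locally uniformly in $M\setminus\{x_0\}$,
\begin{equation}\label{ConvGreen}
\frac{z_\al}{\gamma_\al\mu_\al}\to G_H(x_0,\cdot)\int_{B(R)}U^5dy .
\end{equation}
Since $\gamma_\al\mu_\al\to0$ and $f(x_0)>0$, it follows that $z_\al\to0$ uniformly on $\{f_\al<0\}$. For large $\al$, the first equation gives, on $\{u_\al<z_\al\}$,
$$\Delta_gu_\al+Hu_\al\ge(H-h_\al)u_\al+f_\al u_\al^5\ge F_\al .$$
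The last inequality is clear where $f_\al\ge0$. At the other points of this set, $F_\al=0$ and $u_\al=o(1)$, while $H-h_\al$ is bounded below by a positive constant. We test the difference of the two equations against $(z_\al-u_\al)^+$. By coercivity, $u_\al\ge z_\al$ in $M$.

The sphere $\partial B(R_\al)$ corresponds to the geodesic sphere of centre $x_\al$ and radius $\rho\kappa_\al$, and $\rho\kappa_\al\to d=\rho f(x_0)$. Since $R$ is arbitrary and $\int_{\R^3}U^5dy=4\pi\sqrt3$, \eqref{ConvGreen} and \eqref{Green} give, for small $\rho$,
$$\liminf_{\al\to+\infty}\ \min_{\partial B(R_\al)}\frac{v_\al}{\mu_\al}\ge4\pi\sqrt3\min_{\partial B_{x_0}(d)}G_H(x_0,\cdot)\ge\frac{\sqrt3}d+2A_H .$$
On the other hand $U(R_\al)/\mu_\al\to\sqrt3/d$. So \eqref{Defm} holds for large $\al$ with $m_\al=A_H\mu_\al$. By \eqref{SharpEst}, $\delta_\al=O(\mu_\al)$. As $n=3$, alternative (a) holds. Dividing it by $\mu_\al$ and passing to the limit, we find
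$$A_H\le C_1\rho\Bigl(A_H+\frac1{f(x_0)}\Bigr).$$
The numbers $A_H>0$, $C_1$ and $f(x_0)$ do not depend on $\rho$, so this is false for small $\rho$.

\smallskip
In all three cases \eqref{BlowUp} is impossible. This proves the bound on $u$, and the bound on $W$ follows from \eqref{LameEst}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ama} Amann, H., Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, {\it SIAM Rev.}, 18, 620--709, 1976.

\bibitem{AKS} Aronszajn, N., Krzywicki, A., and Szarski, J., A unique continuation theorem for exterior differential forms on Riemannian manifolds, {\it Ark. Mat.}, 4, 417--453, 1962.

\bibitem{BCS} Beig, R., Chru\'sciel, P.T., and Schoen, R., KIDs are non-generic, {\it Ann. Henri Poincar\'e}, 6, 155--194, 2005.

\bibitem{BCN} Berestycki, H., Capuzzo-Dolcetta, I., and Nirenberg, L., Superlinear indefinite elliptic problems and nonlinear Liouville theorems, {\it Topol. Methods Nonlinear Anal.}, 4, 59--78, 1994.

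\bibitem{BiaEgn} Bianchi, G., and Egnell, H., A note on the Sobolev inequality, {\it J. Funct. Anal.}, 100, 18--24, 1991.

\bibitem{BooWoj} Booss-Bavnbek, B., and Wojciechowski, K.P., {\it Elliptic boundary problems for Dirac operators}, Birkh\"auser, 1993.

\bibitem{CGS} Caffarelli, L.A., Gidas, B., and Spruck, J., Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, {\it Comm. Pure Appl. Math.}, 42, 271--297, 1989.

\bibitem{CasNgu} Castillon, P., and Nguyen-The, C., Spherically symmetric solutions to the Einstein-scalar field conformal constraint equations, arXiv:2602.20099, 2026.

\bibitem{CheLin} Chen, C.-C., and Lin, C.-S., Estimate of the conformal scalar curvature equation via the method of moving planes II, {\it J. Differential Geom.}, 49, 115--178, 1998.

\bibitem{CIP} Choquet-Bruhat, Y., Isenberg, J., and Pollack, D., The constraint equations for the Einstein-scalar field system on compact manifolds, {\it Classical Quantum Gravity}, 24, 809--828, 2007.

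\bibitem{CouGic} Coudray, A., and Gicquaud, R., A new approach towards the construction of initial data in general relativity with positive Yamabe invariant and arbitrary mean curvature, arXiv:2603.21214, 2026.

\bibitem{DGH} Dahl, M., Gicquaud, R., and Humbert, E., A limit equation associated to the solvability of the vacuum Einstein constraint equations by using the conformal method, {\it Duke Math. J.}, 161, 2669--2697, 2012.

\bibitem{Dai} Dain, S., Generalized Korn's inequality and conformal Killing vectors, {\it Calc. Var. Partial Differential Equations}, 25, 535--540, 2006.

\bibitem{Dru} Druet, O., Compactness for Yamabe metrics in low dimensions, {\it Int. Math. Res. Not.}, 23, 1143--1191, 2004.

\bibitem{DruHebEL} Druet, O., and Hebey, E., Stability and instability for Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds, {\it Math. Z.}, 263, 33--67, 2009.

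\bibitem{DruHebKGM} \bysame, Existence and a priori bounds for electrostatic Klein-Gordon-Maxwell systems in fully inhomogeneous spaces, {\it Commun. Contemp. Math.}, 12, 831--869, 2010. Statements are numbered as in the arXiv version.

\bibitem{DruPre} Druet, O., and Premoselli, B., Stability of the Einstein-Lichnerowicz constraint system, {\it Math. Ann.}, 362, 839--886, 2015.

\bibitem{DuLi} Du, Y., and Li, S., Nonlinear Liouville theorems and a priori estimates for indefinite superlinear elliptic equations, {\it Adv. Differential Equations}, 10, 841--860, 2005.

\bibitem{GicNgu} Gicquaud, R., and Nguyen, T.C., Solutions to the Einstein-scalar field constraint equations with a small TT-tensor, {\it Calc. Var. Partial Differential Equations}, 55, Art. 29, 2016.

\bibitem{GilTru} Gilbarg, D., and Trudinger, N.S., {\it Elliptic partial differential equations of second order}, second edition, Springer, 1983.

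\bibitem{HPP} Hebey, E., Pacard, F., and Pollack, D., A variational analysis of Einstein-scalar field Lichnerowicz equations on compact Riemannian manifolds, {\it Comm. Math. Phys.}, 278, 117--132, 2008.

\bibitem{HNT} Holst, M., Nagy, G., and Tsogtgerel, G., Rough solutions of the Einstein constraints on closed manifolds without near-CMC conditions, {\it Comm. Math. Phys.}, 288, 547--613, 2009.

\bibitem{Ise} Isenberg, J., Constant mean curvature solutions of the Einstein constraint equations on closed manifolds, {\it Classical Quantum Gravity}, 12, 2249--2274, 1995.

\bibitem{IseMon} Isenberg, J., and Moncrief, V., A set of nonconstant mean curvature solutions of the Einstein constraint equations on closed manifolds, {\it Classical Quantum Gravity}, 13, 1819--1847, 1996.

\bibitem{LiZha} Li, Y.Y., and Zhang, L., A Harnack type inequality for the Yamabe equation in low dimensions, {\it Calc. Var. Partial Differential Equations}, 20, 133--151, 2004.

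\bibitem{LiZhu} Li, Y.Y., and Zhu, M., Yamabe type equations on three dimensional Riemannian manifolds, {\it Commun. Contemp. Math.}, 1, 1--50, 1999.

\bibitem{MaWei} Ma, L., and Wei, J., Stability and multiple solutions to Einstein-scalar field Lichnerowicz equation on manifolds, {\it J. Math. Pures Appl.}, 99, 174--186, 2013.

\bibitem{Mar} Marques, F.C., A priori estimates for the Yamabe problem in the non-locally conformally flat case, {\it J. Differential Geom.}, 71, 315--346, 2005.

\bibitem{Max} Maxwell, D., A class of solutions of the vacuum Einstein constraint equations with freely specified mean curvature, {\it Math. Res. Lett.}, 16, 627--645, 2009.

\bibitem{Ngu} Nguyen, T.C., Nonexistence and nonuniqueness results for solutions to the vacuum Einstein conformal constraint equations, {\it Comm. Anal. Geom.}, 26, 1169--1194, 2018.

\bibitem{PolQui} Pol\'a\v cik, P., and Quittner, P., Liouville type theorems and complete blow-up for indefinite superlinear parabolic equations, in {\it Nonlinear elliptic and parabolic problems}, Birkh\"auser, 391--402, 2005.

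\bibitem{PreEx} Premoselli, B., The Einstein-scalar field constraint system in the positive case, {\it Comm. Math. Phys.}, 326, 543--557, 2014.

\bibitem{PreMult} \bysame, Effective multiplicity for the Einstein-scalar field Lichnerowicz equation, {\it Calc. Var. Partial Differential Equations}, 53, 29--64, 2015.

\bibitem{PreStab} \bysame, Stability and instability of the Einstein-Lichnerowicz constraint system, {\it Int. Math. Res. Not.}, 1951--2025, 2016.

\bibitem{PreRed} \bysame, A pointwise finite-dimensional reduction method for a fully coupled system of Einstein-Lichnerowicz type, {\it Commun. Contemp. Math.}, 20, 1750076, 2018.

\bibitem{PreWei} Premoselli, B., and Wei, J., Non-compactness and infinite number of conformal initial data sets in high dimensions, {\it J. Funct. Anal.}, 270, 718--747, 2016.

\bibitem{SchYau} Schoen, R., and Yau, S.T., On the proof of the positive mass conjecture in general relativity, {\it Comm. Math. Phys.}, 65, 45--76, 1979.

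\bibitem{Wec} Weck, N., Unique continuation for systems with Lam\'e principal part, {\it Math. Methods Appl. Sci.}, 24, 595--605, 2001.

\end{thebibliography}
\end{document}
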